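\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Q}{\mathcal{L}}
\newcommand{\W}{\overline{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[The $p$-adic classification of moment-angle complexes]{The $p$-adic homotopy classification of moment-angle complexes}
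\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55P15, 13F55, Secondary 55P60, 57S12.}
\keywords{moment-angle complex, Koszul algebra, Lie model, homotopy type}

\begin{abstract}
We classify moment-angle complexes up to $p$-adic homotopy equivalence at every prime $p\geq 7$ which exceeds the dimensions of the simplicial complexes: $\Z_K$ and $\Z_L$ have equivalent $p$-completions if and only if their Koszul algebras are equivalent as commutative differential graded algebras over $\Zp$. The algebraic condition is also sufficient for $p=3,5$, under the same dimension bound. There is no hypothesis on the combinatorics of the complexes or on their numbers of vertices.
\end{abstract}

\maketitle

\section{Introduction}

Moment-angle complexes connect homotopy theory to combinatorics and commutative algebra. They are homotopy equivalent to complements of complex coordinate subspace arrangements, and quasitoric manifolds are their quotients by torus actions. A central problem is to determine their homotopy types, and to decide how far these are governed by Stanley--Reisner rings.

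Let $K$ be a simplicial complex on the index set $[m]$, with every singleton a face. The \emph{moment-angle complex} is the polyhedral product
\[\Z_K=\bigcup_{\sigma\in K}(D^2)^{\sigma}\times(S^1)^{[m]\setminus\sigma}.\]
Let $\Zp[K]$ be the Stanley--Reisner ring over the $p$-adic integers, with generators $v_i$ of degree $2$. The \emph{Koszul algebra} of $K$, in its finite form, is
\[R(K)=\big(\Lambda[u_1,\ldots,u_m]\otimes\Zp[K]\big)/(v_i^2,\,u_iv_i),\qquad |u_i|=1,\quad du_i=v_i.\]
Its cohomology ring is $H^*(\Z_K;\Zp)$. It is multigraded by the subsets $I\subseteq[m]$, and if $K_I$ is the full subcomplex on $I$ then, with any coefficients,
\begin{equation}\label{hochster}
H^n(R(K)_I)\cong\widetilde H^{n-|I|-1}(K_I).
\end{equation}
For these facts see~\cite[Sections 3.2 and 4.5]{BP}. Franz~\cite{F} showed that $R(K)$ is a model for the cochains on $\Z_K$ as an associative algebra.

The homotopy type of $\Z_K$ has been identified for several families. Grbi\'c and Theriault~\cite{GT1} showed that it is a wedge of spheres when $K$ is shifted. They later showed~\cite{GT2}, as did Iriye and Kishimoto~\cite{IK1}, that for shifted complexes the stable splitting of Bahri, Bendersky, Cohen and Gitler~\cite{BBCG} desuspends. Larger families are treated in~\cite{IK2}, and Beben and Grbi\'c~\cite{BG} handled Golod complexes at sufficiently large primes. In all of these cases the cup products vanish.

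For arbitrary $K$, the Koszul algebra determines the rational homotopy type. The general theories of Dwyer~\cite{Dw} and Anick~\cite{A} provide algebraic models at a prime $p$, but require $p$ to be at least about half the dimension of $\Z_K$. That dimension is $m+\dim K+1$. So at any fixed prime these theories reach only boundedly many vertices, even for triangulated $2$-spheres. Our main result is a classification in which the number of vertices plays no role.

Call two commutative differential graded algebras $R,R'$ over $\Zp$ \emph{equivalent} if there are quasi-isomorphisms of such algebras $R\leftarrow A\rightarrow R'$, where $A$ is non-negatively graded, free of finite rank in each degree, and has $A^0=\Zp$ and $A^1=0$. Let $\fm(K)$ be the minimal form of Quillen's Lie construction on $R(K)$. This is a finitely generated differential graded (dg) Lie algebra, defined in Section~\ref{sec:lie}.

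\begin{theorem}\label{main}
Let $K$ and $L$ be simplicial complexes, and let $p$ be an odd prime greater than $\dim K$ and $\dim L$. Consider the following statements:
\begin{enumerate}
\item[(a)] the $p$-completions of $\Z_K$ and $\Z_L$ are homotopy equivalent;
\item[(b)] the Koszul algebras $R(K)$ and $R(L)$ are equivalent;
\item[(c)] the dg Lie algebras $\fm(K)$ and $\fm(L)$ are isomorphic.
\end{enumerate}
Then \textup{(b)} and \textup{(c)} are equivalent, and they imply \textup{(a)}. If $p\geq7$ then all three are equivalent.
\end{theorem}

Torsion and higher Massey products are allowed. For example, the moment-angle manifolds of all simple $n$-polytopes are classified at every prime $p\geq\max(n,7)$. It is essential that (b) and (c) ignore the multigrading, since by~(\ref{hochster}) the multigraded cohomology already determines the minimal non-faces of $K$. When there is no room for higher products we obtain cohomological rigidity.

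\begin{corollary}\label{rigid}
Let $K$, $L$ and $p$ be as in Theorem~\ref{main}. Suppose that neither complex has three pairwise disjoint non-faces, and that $H^*(\Z_K;\Zp)$ and $H^*(\Z_L;\Zp)$ are torsion-free. Then $\Z_K$ and $\Z_L$ have equivalent $p$-completions if and only if these graded rings are isomorphic.
\end{corollary}

The proof has two parts. In Sections~\ref{sec:lie}--\ref{sec:zk} we let the $(p-1)^{st}$ roots of unity act on each circle coordinate. We show that the resulting equivariant homotopy theory is algebraic in a range measured by $\dim K$. In Sections~\ref{sec:commute} and~\ref{sec:proof} we show that an arbitrary equivalence can be altered so that the actions coming from $K$ and from $L$ commute.

Several ingredients are classical. The passage from simplicial groups to Lie algebras is due to Curtis~\cite{C} and Quillen~\cite{Q1}, and the action of roots of unity to Sullivan~\cite{S}. Minimal simplicial groups were applied to classification problems by Wilkerson~\cite{Wi}. Conjugacy of maximal tori appears in the work of Body and Douglas~\cite{BD} on rational homotopy types.

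\section{Lie models}\label{sec:lie}

In this section we set up the algebra. From now on $p$ is odd, and modules are over $\Zp$ unless stated otherwise.

Let $V$ be a non-negatively graded module, free of finite rank in each degree, and let $\LL(V)$ be the Lie algebra of primitives in the tensor algebra $T(V)$. A \emph{free dg Lie algebra} is a pair $\fq=(\LL(V),\partial)$. Differentials and maps are understood to be restrictions of derivations and algebra maps of tensor algebras. The linear part of $\partial$ makes $V$ into a complex $V(\fq)$, the \emph{complex of generators}. We call $\fq$ \emph{minimal} if this linear part is zero mod~$p$. A quasi-isomorphism between complexes of generators of minimal algebras is an isomorphism.

Let $\Omega$ be a finite set. Identify its subsets with vectors of zeros and ones in $\N^\Omega$, and write $|a|=\sum a_i$. We call $\fq$ \emph{squarefree} if it is $\N^\Omega$-graded and the multidegree of each generator is a non-empty subset, called its \emph{type}.

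Suppose that $\fq$ is squarefree or is generated in positive degrees. Split $V(\fq)$ as the sum of a minimal complex $V'$ and a contractible complex, with a basis consisting of elements $u$ and their boundaries. By induction on multidegree or degree, $V'$ and the elements $u,\partial u$ freely generate $T(V)$. Killing the elements $u,\partial u$ gives a \emph{minimal quotient} of $\fq$, and the quotient map is a quasi-isomorphism on generators.

\begin{definition}
A \emph{model} of an $\N^\Omega$-graded dg Lie algebra $\fg$ is a squarefree free dg Lie algebra $\fq$ with quasi-isomorphisms $\fq_I\to\fg_I$, for all non-empty $I\subseteq\Omega$, which preserve brackets of elements of disjoint multidegrees.
\end{definition}

In these multidegrees $\LL(V)$ is the multilinear part of the usual free Lie algebra. So bracket-preserving maps of this kind are specified by their values on generators.

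By a \emph{free simplicial Lie algebra} we mean an $\N^\Omega$-graded simplicial Lie algebra $\fg$ which is free in each dimension on finitely many generators, whose multidegrees are non-empty subsets. Let $V(\fg)=\fg/[\fg,\fg]$. The normalized complex $N\fg$ is a dg Lie algebra under the shuffle map, and we call $NV(\fg)$ its complex of generators. We take $N_n=\bigcap_{i>0}\ker d_i$, with differential $d_0$.

\begin{lemma}\label{models}
Let $\mathfrak h$ be a squarefree free dg Lie algebra, or the normalization of a free simplicial Lie algebra.
\begin{enumerate}
\item[(a)] A map $\fq\to\mathfrak h$ is a model if and only if it is a quasi-isomorphism on complexes of generators.
\item[(b)] There is a minimal model of $\mathfrak h$, unique up to multigraded isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Filter both sides by bracket length. In multidegree $I$, the quotient of length $k$ is a sum of tensor products $V_{I_1}\otimes\cdots\otimes V_{I_k}$, for partitions of $I$ into $k$ parts. Suppose the map on generators is a quasi-isomorphism for all proper subsets of $I$. The K\"unneth and Eilenberg--Zilber theorems then show that the map on decomposables is a quasi-isomorphism in multidegree $I$. Part~(a) follows by induction and the five lemma.

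For existence in (b), suppose the generators of types properly contained in $I$ have been chosen. Let $V_I$ be a minimal complex with a quasi-isomorphism to the cone of the map from the decomposable part of $\fq_I$ to $\mathfrak h_I$. Its two components define the decomposable part of $\partial$ on $V_I$ and the map $V_I\to\mathfrak h_I$.

For uniqueness, let $\fq$ and $\fq'$ be minimal models. Adjoin pairs $u,\partial u$ to $\fq'$ to obtain a surjective model $\fq''\to\mathfrak h$. The map $\fq\to\mathfrak h$ lifts to $\fq''$, one generator at a time. By (a), the composite $\fq\to\fq''\to\fq'$ is a quasi-isomorphism on generators, so it is an isomorphism.
\end{proof}

Let $A$ be a connected commutative differential graded algebra, free of finite rank in each degree. Quillen's construction $\Q(A)$ is the free dg Lie algebra on the desuspended dual of $A^{>0}$. The linear and quadratic parts of its differential are dual to the differential and the product of $A$.

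Define $\fm(K)$ to be a multigraded minimal quotient of $\Q(R(K))$. By Lemma~\ref{models}(a), the quotient map is a surjective quasi-isomorphism in squarefree multidegrees. It therefore has a section, so $\fm(K)$ is the minimal model of $\Q(R(K))$. By~(\ref{hochster}) mod~$p$, a generator of $\fm(K)$ of type $I$ and degree $n$ satisfies
\begin{equation}\label{range}
2\leq|I|\leq n\leq|I|+\dim K.
\end{equation}

We also need a connectivity estimate. Recall that for a free Lie algebra $\fg$ the Chevalley--Eilenberg complex gives an exact sequence
\begin{equation}\label{CE}
\cdots\longrightarrow\Lambda^3\fg\longrightarrow\Lambda^2\fg\longrightarrow\fg\longrightarrow V(\fg)\longrightarrow0.
\end{equation}

\begin{lemma}\label{conn}
Let $\fg$ be a free simplicial Lie algebra, and let $B\subseteq\Omega$ meet the type of every generator. Suppose that $\pi_jV(\fg)_I=0$ whenever $j<|I\cap B|$. If $a=I+(p-1)b$, where $b\in\N^\Omega$ is non-zero on $B$, then $\pi_j\fg_a=0$ for $j<|I\cap B|+p-1$.
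\end{lemma}

\begin{proof}
Call a simplicial module \emph{$c$-connective} if $\pi_j=0$ for $j<c$. Put
\[\kappa(a)=\min\Big\{\sum_{i\in B}a_i,\ |B\cap\supp a|+p-1\Big\}.\]
Then $\kappa(a)\geq|B\cap\supp a|$, and it follows that $\kappa(a+a')\leq\kappa(a)+\kappa(a')$. It suffices to show that $\fg_a$ is $\kappa(a)$-connective for every $a$. We use induction on $|a|$.

Let $M$ be a degreewise free, $c$-connective simplicial module with $c\geq1$. If $s<p$ then $\Lambda^sM$ is a summand of $M^{\otimes s}$, so it is $sc$-connective. For every $s\geq1$ it is $(c+s-1)$-connective, by the d\'ecalage formula $L\Lambda^s(M'[1])\simeq L\Gamma^s(M')[s]$ of~\cite[I.4.3.2.1]{I}.

Thus if $\fg_{a'}$ is $\kappa(a')$-connective, then $\Lambda^s\fg_{a'}$ is $\kappa(sa')$-connective. For $s<p$ this follows from subadditivity, and for $s\geq p$ from $\kappa(a')+p-1\geq\kappa(sa')$. For $k\geq2$, the module $(\Lambda^k\fg)_a$ is a sum of tensor products of such exterior powers, with $|a'|<|a|$. So it is $\kappa(a)$-connective. The same holds for $V(\fg)_a$ by hypothesis, and hence for $\fg_a$ by~(\ref{CE}).
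\end{proof}

\section{Some general properties of simplicial groups with weights}\label{sec:groups}

In this section we introduce the groups which link Lie models to spaces. Let $\mu_\Omega=(\F_p^\times)^\Omega$, and let $\omega\colon\F_p^\times\to\Zp^\times$ be the Teichm\"uller character. For $a\in\N^\Omega$ put $\chi_a(\lambda)=\prod_i\omega(\lambda_i)^{a_i}$. Since $p$ is odd, for a subset $I$ we have
\begin{equation}\label{characters}
\chi_a=\chi_I\quad\Longleftrightarrow\quad a=I+(p-1)b\ \text{ for some }b\in\N^\Omega.
\end{equation}
If $\mu_\Omega$ acts on a pro-$p$ group $G$, define the set of \emph{eigenelements of type $I$} by
\[E_I(G)=\{g\in G\mid\lambda(g)=g^{\chi_I(\lambda)}\text{ for all }\lambda\in\mu_\Omega\}.\]

\begin{lemma}\label{eigen}
Let $G\to H$ be an equivariant surjection of finitely generated pro-$p$ groups, with kernel $C$. Then $E_I(G)\to E_I(H)$ is onto. If $C$ is central, its fibres are the orbits of the group $E_I(C)$.
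\end{lemma}

\begin{proof}
Suppose $C$ is central, and write it additively. The statement about fibres is clear. Let $g$ lift an element of $E_I(H)$, and put $c(\lambda)=\lambda(g)g^{-\chi_I(\lambda)}\in C$. Then
\[c(\lambda\lambda')=\lambda c(\lambda')+\chi_I(\lambda')c(\lambda).\]
So $\chi_I^{-1}c$ is a cocycle with values in $C\otimes\chi_I^{-1}$. As $\mu_\Omega$ has order prime to $p$, we get $c(\lambda)=\lambda z-\chi_I(\lambda)z$ for some $z\in C$. Then $gz^{-1}\in E_I(G)$. In general, intersect $C$ with the lower $p$-central series of $G$ and pass to the limit.
\end{proof}

\begin{definition}
An \emph{$\Omega$-group} is a simplicial pro-$p$ group $G$ with an action of $\mu_\Omega$, such that each $G_n$ is free pro-$p$ on finitely many eigenelements of non-empty types.
\end{definition}

Choose such a basis, and give a basis element $x$ of type $I$ the weight $|I|$. The Magnus expansion $x\mapsto1+X$ embeds $G_n$ in a ring of non-commutative power series over $\Zp$. Let $F^kG_n$ consist of the elements $g$ for which $g-1$ has only terms of weight at least $k$. This is a complete central filtration. Taking terms of lowest weight identifies its associated graded $\gr G_n$ with the free Lie algebra on the basis~\cite{L}. That Lie algebra is $\N^\Omega$-graded, and $\mu_\Omega$ acts on $\gr_aG_n$ by $\chi_a$.

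By~(\ref{characters}), an element of $E_I(G_n)$ lies in $F^{|I|}$, and its class modulo $F^{|I|+1}$ lies in $\gr_IG_n$. Applying this to the images of basis elements, we see that every equivariant homomorphism preserves the filtration and the multigrading. Therefore $\gr G$ is a free simplicial Lie algebra, functorial in $G$, and $V(\gr G)$ is the abelianization $G^{ab}$. We also obtain a simplicial map
\[q\colon E_I(G)\longrightarrow\gr_IG.\]
A \emph{model of $G$} means a model of $N\gr G$. A simplex of $G$ is \emph{spherical} if all its faces are $1$.

\begin{lemma}\label{lift}
Suppose that $\pi_j\gr_aG=0$ for all $j<n$ and all $a=I+(p-1)b$ with $b\neq0$.
\begin{enumerate}
\item[(a)] For $k\leq n$, every cycle in $N_k\gr_IG$ lifts to a spherical element of $E_I(G_k)$.
\item[(b)] Let $g\in E_I(G_{n-1})$ be spherical, and let $y\in N_n\gr_IG$ satisfy $d_0y=q(g)$. Then $y$ lifts to $h\in E_I(G_n)$ with $d_0h=g$ and $d_ih=1$ for $i>0$.
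\end{enumerate}
\end{lemma}

\begin{proof}
The simplicial set $E_I(G)$ is the limit of the tower $E_I(G/F^{k+1})$, $k\geq|I|$, whose first term is $\gr_IG$. By Lemma~\ref{eigen} and~(\ref{characters}), each map in the tower is a principal fibration whose fibre is a sum of modules $\gr_aG$ as in the hypothesis. So each map has the right lifting property for $\partial\Delta^k\to\Delta^k$ when $k\leq n$. Hence so does $q$, and both parts follow.
\end{proof}

Given a spherical $g\in E_I(G_{n-1})$, we may \emph{attach an $n$-cell of type $I$}. That is, we freely adjoin a generator $x$ and its degeneracies, with $d_0x=g$, $d_ix=1$ for $i>0$, and $\lambda(x)=x^{\chi_I(\lambda)}$. The result is again an $\Omega$-group.

To pass to spaces we use Morel's model category of simplicial profinite sets~\cite{M}. Its weak equivalences, written $\simeq$, are the maps inducing isomorphisms in continuous mod~$p$ cohomology, and every object is cofibrant. We need the following facts from~\cite[Sections 1 and 2]{M}.
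\begin{itemize}
\item Two simply-connected finite complexes have equivalent $p$-completions if and only if their profinite completions are weakly equivalent. We omit profinite completion from the notation.
\item The classifying complex $\W G$ of a simplicial pro-$p$ group is fibrant.
\item On reduced objects $\W$ has a left adjoint $\Gamma$, the pro-$p$ loop group, and the unit $X\to\W\Gamma X$ is a weak equivalence.
\end{itemize}
Free pro-$p$ groups have no cohomology above degree one. So for an $\Omega$-group the spectral sequence of a simplicial profinite group~\cite{Q2} gives
\begin{equation}\label{homology}
\widetilde H^{n+1}(\W G;\F_p)\cong H^n\operatorname{Hom}(NG^{ab},\F_p),
\end{equation}
naturally for all homomorphisms, equivariant or not.

\begin{lemma}\label{minimaliso}
Let $G$ be an $\Omega$-group and $G'$ an $\Omega'$-group, each built from finitely many cells. Suppose that the differentials of $NG^{ab}$ and $NG'^{ab}$ are zero mod~$p$. If $\W G\simeq\W G'$, then $G$ and $G'$ are isomorphic as simplicial pro-$p$ groups.
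\end{lemma}

\begin{proof}
The equivalence is represented by a map $\W G\to\W G'$, which is adjoint to a homomorphism $\Gamma\W G\to G'$. The counit $\Gamma\W G\to G$ is onto. Applying $\W$ to it gives a weak equivalence between fibrant objects, hence a homotopy equivalence. So the counit is a trivial Kan fibration, and it has a homomorphic section, chosen cell by cell.

We obtain $f\colon G\to G'$ with $\W f$ a weak equivalence. By~(\ref{homology}) and the hypothesis, $f$ is an isomorphism on $NG^{ab}\otimes\F_p$. Hence it is an isomorphism on Frattini quotients in each dimension. As the groups are free pro-$p$, $f$ is an isomorphism.
\end{proof}

\section{A condition for realizing a Lie model}\label{sec:realize}

The goal of this section is to show that Lie models satisfying a bound like~(\ref{range}) have unique realizations. To compare two complexes we allow $\Omega$ to be partitioned into \emph{blocks}. Unless a partition is specified there is a single block.

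\begin{definition}
A finitely generated squarefree free dg Lie algebra is \emph{tame} if, for every block $B$, each generator of type $I$ and degree $n$ satisfies
\[1\leq|I\cap B|\leq n\leq|I\cap B|+p-1.\]
\end{definition}

By~(\ref{range}), $\fm(K)$ is tame when $p>\dim K$.

\begin{proposition}\label{realize}
Let $\fq$ be tame.
\begin{enumerate}
\item[(a)] There is an $\Omega$-group $G(\fq)$ with model $\fq$, having one cell for each generator, such that $NG(\fq)^{ab}\cong V(\fq)$.
\item[(b)] If there is a single block, then $\W G(\fq)\simeq\W H$ for every $\Omega$-group $H$ with model $\fq$.
\end{enumerate}
\end{proposition}

\begin{proof}
Order the generators by degree. Let $v$ have type $I$ and degree $n$. Suppose that a group $G$ and a map $\varphi$ to $N\gr G$ have been built for the earlier generators.

If $a=I+(p-1)b$ with $b\neq0$, then $b$ is non-zero on some block $B$. Lemma~\ref{conn} shows that $\pi_j\gr_aG=0$ for $j<|I\cap B|+p-1$, and in particular for $j<n$. By Lemma~\ref{lift}(a), the cycle $\varphi(\partial v)$ lifts to a spherical $g\in E_I(G_{n-1})$. Attach a cell $x$ along $g$ and put $\varphi(v)=q(x)$. At the end $\varphi$ is an isomorphism on complexes of generators, so it is a model by Lemma~\ref{models}. This proves~(a).

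Let $\psi\colon\fq\to N\gr H$ be a model. Then Lemma~\ref{conn} applies to $\gr H$. We construct an equivariant map $f\colon G(\fq)\to H$ with $(N\gr f)\varphi=\psi$, one cell at a time. For $v,g,x$ as above, $f(g)$ is a spherical eigenelement and $q(f(g))=d_0\psi(v)$. So Lemma~\ref{lift}(b) supplies $f(x)$. The map $f$ is a quasi-isomorphism on abelianizations, and (b) follows from~(\ref{homology}).
\end{proof}

Next we forget a block. Let $\Omega=B\sqcup B'$, and let $G$ be an $\Omega$-group in which the type of each basis element meets both blocks. Restricting the action gives a $B$-group $G|_B$. For an $\N^\Omega$-graded Lie algebra $\fr$, let $\fr|_B$ be the same algebra with only its $\N^B$-grading.

\begin{lemma}\label{forget}
If $G$ has a tame model $\varphi\colon\fr\to N\gr G$, then $\fr|_B$ is a model of $G|_B$.
\end{lemma}

\begin{proof}
In each dimension, $\gr(G|_B)$ and $\gr G$ are free Lie algebras on the same basis. Consider a simplicial operator and a basis element of type $(I,I')$. In $\gr(G|_B)$ the image is a sum of terms of multidegrees $(I,I'+(p-1)b')$, by $\mu_{B'}$-equivariance. The term with $b'=0$ is the image in $\gr G$, since both are the component of multidegree $(I,I')$ in a Magnus expansion. Thus $\gr(G|_B)$ is filtered by weight in $B'$, with associated graded $\gr G$.

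Let $M_{I,I'}$ be the $\chi_{I'}$-eigenspace of $\mu_{B'}$ in $\gr_I(G|_B)$. Taking the lowest component gives surjections $M_{I,I'}\to\gr_{(I,I')}G$, compatible with brackets of disjoint types. By Lemma~\ref{conn}, the kernel has no homotopy below degree $|I'|+p-1$.

We lift $\varphi$ to the modules $NM_{I,I'}$ by induction on the generators. For a generator of type $(I,I')$ and degree $n$, the obstruction lies in $\pi_{n-1}$ of the kernel. This group is zero by tameness. The resulting map $\fr|_B\to N\gr(G|_B)$ agrees with $\varphi$ on complexes of generators, so it is a model.
\end{proof}

\section{A model for the moment-angle complex}\label{sec:zk}

In this section we show that $\Z_K$ is the realization of $\fm(K)$. Take $\Omega=[m]$. We begin with the special case of a torus.

\begin{lemma}\label{torus}
There is an $\Omega$-group $P$, with one cell of type $I$ and dimension $|I|-1$ for each non-empty $I$, with the following properties. For each $J$, the cells of types contained in $J$ generate a simplicial subgroup $P_J$. We have $P_J/F^2=\Zp^J$, and $\gr_aP_J$ is contractible for $|a|\geq2$.
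\end{lemma}

\begin{proof}
Let $P_{\{i\}}$ be the constant group $\Zp$. Let $|I|\geq2$, and suppose that the group $P_{<I}$ on the cells of types properly contained in $I$ has been built.

Let $\mathfrak a=\Zp^I$ be the constant abelian Lie algebra. Suppose $|a|\geq2$, and let $\fg\to\mathfrak a$ be a map from a free simplicial Lie algebra which is a weak equivalence in all multidegrees less than $a$. Weak equivalences of degreewise free simplicial modules are homotopy equivalences. So $(\Lambda^k\fg)_a\to(\Lambda^k\mathfrak a)_a$ is a weak equivalence for $k\geq2$. Then~(\ref{CE}) gives an exact triangle
\begin{equation}\label{triangle}
N\fg_a\longrightarrow NV(\fg)_a\longrightarrow(\Lambda^{|a|}\mathfrak a)_a\,[\,|a|-1\,].
\end{equation}

Taking $\fg=\gr P_{<I}$ and $a=I$, we find that $N\fg_I$ has homology $\Zp$, concentrated in degree $|I|-2$. Let $z$ be a generating cycle. Form a simplicial Lie algebra $\fg'$ by attaching a cell to $\fg$ along $z$, so that $\fg'_I$ is contractible. If $a$ is not squarefree then the last two terms of~(\ref{triangle}) vanish. By induction on $|a|$, every such $\fg'_a$ is contractible.

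Now $\fg$ and $\fg'$ agree in dimensions at most $|I|-2$. Hence $\pi_j\fg_a=0$ for $j<|I|-2$ when $a$ is not squarefree. By Lemma~\ref{lift}(a), $z$ lifts to a spherical eigenelement of $P_{<I}$. Attaching a cell along it gives $P_I$, with $\gr P_I=\fg'$.
\end{proof}

Each map $P_J/F^{k+1}\to P_J/F^k$, $k\geq2$, is a central extension with contractible kernel. The Serre spectral sequence~\cite{Q2} and passage to the limit give
\begin{equation}\label{torusequiv}
\W P_J\simeq\W\Zp^J\simeq(S^1)^J.
\end{equation}
For $i\in J$, killing the cells whose types contain $i$ defines a retraction $P_J\to P_{J\setminus i}$. Indeed, by induction the attaching element of such a cell maps to an eigenelement whose type contains $i$. This must be $1$, because the $i^{th}$ factor of $\mu_\Omega$ acts trivially on the target. The equivalences~(\ref{torusequiv}) are natural for these retractions and the coordinate projections of tori.

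\begin{theorem}\label{zkmodel}
There is an $\Omega$-group $G_K$ with model $\fm(K)$ such that $\W G_K\simeq\Z_K$. If $p>\dim K$ then $\Z_K\simeq\W G(\fm(K))$.
\end{theorem}

\begin{proof}
The space $\Z_K$ is the homotopy colimit of $\sigma\mapsto(S^1)^{[m]\setminus\sigma}$ over the poset of faces of $K$, including the empty face. This poset is contractible, so we may use the pointed homotopy colimit. Let $G_K$ be the corresponding homotopy colimit of groups. That is,
\[(G_K)_n=\coprod_{\sigma_0\subseteq\cdots\subseteq\sigma_n\in K}(P_{[m]\setminus\sigma_0})_n,\]
where the coproduct is the free pro-$p$ product and the simplicial operators are the diagonal ones. The reduced cohomology of a free product is the sum of those of its factors. So~(\ref{torusequiv}) gives $\W G_K\simeq\Z_K$.

It remains to show that $\Q(R(K))$ is a model of $G_K$. Both constructions make sense for subcomplexes of $K$, keeping the index set $[m]$. Write $G_\sigma$ and $\Q_\sigma$ for their values on the complex of all subsets of a face $\sigma$. The poset of these subsets has a terminal object, so $\gr G_\sigma\to\gr P_{[m]\setminus\sigma}$ is a weak equivalence. Thus $N\gr_IG_\sigma$ is acyclic unless $I$ is a single vertex outside $\sigma$.

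Let $y_{\tau,\sigma}$ be the generator dual to $u_\tau v_\sigma$. Its boundary lies in $\Q_\sigma$. Send $y_{\{i\},\emptyset}$ to the class of the $0$-cell of type $\{i\}$ in $G_\emptyset=P$. For every other generator, $N\gr_{\tau\cup\sigma}G_\sigma$ is acyclic. So by induction on degree we obtain a map $\varphi\colon\Q(R(K))\to N\gr G_K$ which carries $\Q_\sigma$ into $N\gr G_\sigma$ for every $\sigma$.

We check that each of these restrictions is a model. First take $\sigma=\emptyset$, and use induction on $I$. The case $|I|=1$ is clear. For $|I|\geq2$, the proof of Lemma~\ref{models} shows that the decomposable part of $(\Q_\emptyset)_I$ has the homology of $N\gr_IP_{<I}$, namely $\Zp$ in degree $|I|-2$. This is the top degree of the decomposable part, so there are no boundaries in it. The cycle $\partial y_{I,\emptyset}$ is not divisible by $p$, and hence generates the homology. Thus $(\Q_\emptyset)_I$ is acyclic, as required.

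For general $\sigma$, this also deals with the subsets $I$ disjoint from $\sigma$. If $I$ meets $\sigma$, then each tensor product in the length filtration of $(\Q_\sigma)_I$ has a factor $V_J$ with $J$ meeting $\sigma$. Such a factor is acyclic, so $(\Q_\sigma)_I$ is acyclic too.

By Lemma~\ref{models}(a), $\varphi$ is a quasi-isomorphism on generators for every simplex. On both sides, the complexes of generators take unions and intersections of subcomplexes to sums and intersections. A Mayer--Vietoris induction on the number of faces now shows that $\varphi$ is a quasi-isomorphism on generators for $K$. So $\Q(R(K))$, and therefore $\fm(K)$, is a model of $G_K$. The last statement follows from Proposition~\ref{realize}(b).
\end{proof}

\section{Making two actions commute}\label{sec:commute}

We need two conjugacy results. The first will be applied to automorphisms of a Lie model. The second will be applied to automorphisms of a simplicial group, where no group scheme is available. Both use the fact that the maximal split tori of a smooth connected affine group $H$ over a field $k$ are conjugate under $H(k)$~\cite[Theorem C.2.3]{CGP}.

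\begin{proposition}\label{tori}
Let $H$ be an affine group scheme of finite type over $\Zp$. Let $\alpha\colon T\to H$ and $\alpha'\colon T'\to H$ be homomorphisms from split tori. Then some $H(\Zp)$-conjugate of $\alpha'$ commutes with $\alpha$.
\end{proposition}

\begin{proof}
The generic fibre of $H$ is smooth. So there is a smooth affine group scheme over $H$ through which every morphism from a smooth $\Zp$-scheme factors uniquely~\cite[Section 7.1, Theorem 5]{BLR}. We may therefore assume that $H$ is smooth.

For homomorphisms from a torus to a smooth affine group scheme, the scheme of homomorphisms, the centralizers and the transporters are all smooth~\cite[XI, 4.2, 5.2, 5.3]{SGA}. Their $\F_p$-points thus lift to $\Zp$-points. Let $Z$ be the centralizer of $\alpha$. By conjugacy in the special fibre and smoothness of $H$, we may assume that $\alpha'$ mod~$p$ lands in $Z$. Lift it to $\alpha''\colon T'\to Z$. The transporter from $\alpha'$ to $\alpha''$ contains the identity mod~$p$, so it has a $\Zp$-point.
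\end{proof}

Let $e$ be an idempotent in an $\F_p$-algebra $A$. Define the \emph{dilations}
\[d_e(c)=1+(c-1)e,\qquad c\in\F_p^\times.\]
Write $A^+=eA(1-e)$, $A^-=(1-e)Ae$ and $A^0=eAe+(1-e)A(1-e)$. Conjugation by $d_e(c)$ acts on these by $c$, $c^{-1}$ and $1$. For $p\geq5$ the three characters are distinct, so a subspace stable under the dilations is the sum of its three components.

\begin{lemma}\label{two}
Let $p\geq7$, and let $A$ be a finite $\F_p$-algebra generated by idempotents $e$ and $f$. Let $S\subseteq A^\times$ be generated by their dilations. Then $S$ contains $1+A^+$ and $1+A^-$.
\end{lemma}

\begin{proof}
\noindent\textit{Step 1: the semisimple case.} The element $z=(e-f)^2$ is central, and $A$ is spanned over $\F_p[z]$ by $1,e,f,ef$. So each simple factor is $\F_p$ or $M_2(\F_q)$. In the latter case $e$ and $f$ have rank one and $\F_q=\F_p[\tau]$, where $\tau=\tr(ef)=1-z$.

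The image of $S$ in $PGL_2(\F_q)$ is absolutely irreducible, and is generated by two elements of order $p-1\geq6$. It is therefore not dihedral, $A_4$, $S_4$ or $A_5$. By Dickson's classification~\cite{Di}, it is conjugate over $\overline{\F}_p$ to $PSL_2(\F_{q'})$ or $PGL_2(\F_{q'})$ for some power $q'$ of $p$. The invariant $\tr^2/\det$ of $d_e(c)d_f(c')$ then lies in $\F_{q'}$, so
\[\big(c+c'+(c-1)(c'-1)\tau\big)^2\in\F_{q'}.\]
Take $c\neq\pm1$. Putting $c'=-c$ gives $\tau^2\in\F_{q'}$, and then $c'=c$ gives $\tau\in\F_{q'}$. Comparing orders shows that $q'=q$, so the image contains $PSL_2(\F_q)$.

Suppose that $[S,S]$ does not map onto the product of the groups $PSL_2$ belonging to two different factors. By Goursat's lemma its image is the graph of an $S$-equivariant isomorphism. Every isomorphism between these groups is induced by a ring isomorphism of the matrix algebras. This one carries each $d_e(c)$ and $d_f(c)$ to a scalar multiple of the corresponding dilation. Taking $c\neq\pm1$ shows that it carries $e$ to $e$ and $f$ to $f$. That is impossible, since $e$ and $f$ generate the product of the two factors.

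A subgroup of a finite product of non-abelian simple groups which maps onto every pair of factors is the whole product. As each $SL_2(\F_q)$ is perfect, we obtain $[S,S]=\prod SL_2(\F_q)$. This contains $1+A^\pm$.

\smallskip
\noindent\textit{Step 2: lifting.} In general we use induction on $\dim A$. Let $J$ be the last non-zero power of the radical, so $J^2=0$. Define additive groups
\[U^\pm=\{\beta\in A^\pm\mid1+\beta\in S\}.\]
We claim that $U^\pm+J^\pm=A^\pm$.

Let $\beta\in A^+$. By induction, $1+\beta$ mod $J$ lies in the image of $S$. The preimage in $S$ of the subgroup it generates is a $p$-group, normalized by the $d_e(c)$. By Lemma~\ref{eigen}, $1+\beta$ mod $J$ lifts to an eigenelement $s\in S$. Now $s$ and $1+\beta$ are both eigenelements of $\langle1+\beta\rangle(1+J)$. In this group the series $1+J\supseteq1+J^0+J^+\supseteq1+J^+$ has central quotients $J^-$ and $J^0$, which contain no eigenvectors of character $c$. By Lemma~\ref{eigen} again, $s\in1+\beta+J^+$. The other sign is similar.

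\smallskip
\noindent\textit{Step 3: triangular factors.} If $s\in S$ and $ese$ is invertible in $eAe$, then
\[s=(1+\gamma)h(1+\beta),\qquad\gamma\in A^-,\quad h\in A^0,\quad\beta\in A^+.\]
We claim that all three factors lie in $S$. By Step 2 we may assume $\beta,\gamma\in J$. Then
\[s^{-1}d_e(c)\,s\,d_e(c)^{-1}=1+(c^{-1}-1)h^{-1}\gamma h+(c-1)\beta.\]
The subspace $\{j\in J\mid1+j\in S\}$ is the sum of its three components. So it contains $\beta$ and $h^{-1}\gamma h$, and the claim follows.

For any $s\in S$ there is a $\beta\in U^+$ with $e(1+\beta)se$ invertible. This can be arranged in each simple factor of $A$ modulo its radical, and $\beta$ lifts by Step 2. Hence $S$ is generated by $1+U^+$, $1+U^-$ and $S\cap A^0$.

\smallskip
\noindent\textit{Step 4: an invariant Lie algebra.} Let $\fl^0$ consist of the $y\in A^0$ with $[y,U^\pm]\subseteq U^\pm$ for both signs. We claim that $[\beta,\gamma]\in\fl^0$ for $\beta\in U^+$ and $\gamma\in U^-$.

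By Step 2 and additivity, we may assume that $\beta$ is non-zero in at most one simple factor modulo the radical. Then $1+t\beta\gamma$ is invertible for all but at most one $t\in\F_p$. Apply Step 3 to $(1+t\beta)(1+\gamma)$. Its middle factor lies in $S$, and conjugates $X\in U^+$ to
\[(1+t\beta\gamma)X(1+t\gamma\beta).\]
This quadratic polynomial in $t$ takes values in $U^+$ for at least three values of $t$. So its linear coefficient $[[\beta,\gamma],X]$ lies in $U^+$. Conjugating by the inverse gives the same conclusion for $U^-$.

Thus $\fl=U^-\oplus\fl^0\oplus U^+$ is a Lie algebra containing $e$. It is stable under $S\cap A^0$. It is also stable under $1+U^\pm$, since conjugation by $1+\beta$ is $1+\operatorname{ad}\beta+\frac12(\operatorname{ad}\beta)^2$. By Step 3 it is stable under $S$. In particular it is the sum of its components with respect to $f$, so it is stable under $\operatorname{ad}f$.

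Put $x=efe$ and $y=ef(1-e)$. The relation $f^2=f$ gives $A^+=\F_p[x]\,y$. The component of $[e,f]$ in $A^+$ is $y$, and that of $[f,x^ky]$ is $(2x-1)x^ky$. So $U^+$ contains every $x^ky$, and $U^+=A^+$. Similarly $U^-=A^-$.
\end{proof}

\begin{proposition}\label{finite}
Let $p\geq7$, and let $W$ be a finite-dimensional $\F_p$-vector space. Let $e_1,\ldots,e_m$ and $f_1,\ldots,f_l$ be two families of commuting idempotents in $\operatorname{End}W$. Let $S$ be the group generated by all their dilations. Then there is an $s\in S$ such that every $sf_js^{-1}$ commutes with every $e_i$.
\end{proposition}

\begin{proof}
We first recall a fact about a smooth connected affine group $H$ over $\F_p$. A cocharacter $\lambda$ determines smooth connected subgroups: its centralizer $Z_H(\lambda)$, and the groups $U_H(\pm\lambda)$ of elements contracted to $1$ by $\lambda^{\pm1}$. Then
\begin{equation}\label{generation}
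H(\F_p)=\big\langle U_H(\lambda)(\F_p),\,U_H(-\lambda)(\F_p)\big\rangle\cdot Z_H(\lambda)(\F_p).
\end{equation}
For reductive $H$ this is~\cite[XXVI, 5.2]{SGA}. In general, the three subgroups map onto those of the reductive quotient with smooth connected kernels, and hence onto their $\F_p$-points by Lang's theorem. The unipotent radical is the product of its own three subgroups~\cite[Section 2.1]{CGP}. So~(\ref{generation}) follows.

Let $\fs\subseteq\operatorname{End}W$ be the span of all $S$-conjugates of the $e_i$ and $f_j$. If $e$ is one of these conjugates, then $\fs=\fs^-\oplus\fs^0\oplus\fs^+$ with respect to $e$. Applying Lemma~\ref{two} to $e$ and each of the spanning idempotents gives $1+\fs^\pm\subseteq S$.

Let $H$ be the identity component of the reduced stabilizer of $\fs$ in the algebraic group $GL(W)$. Each $d_e$ is a cocharacter of $H$. An $\F_p$-point of $U_H(\pm d_e)$ has the form $1+X$ with $X\in(\operatorname{End}W)^\pm$. It conjugates $e$ to $e\mp X$, so $X\in\fs$. Therefore $U_H(\pm d_e)(\F_p)\subseteq S$.

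By conjugacy of maximal split tori, there is an $h\in H(\F_p)$ such that every $hf_jh^{-1}$ commutes with every $e_i$. Let $H_j$ be the centralizer of $d_{f_1},\ldots,d_{f_j}$ in $H$. By~(\ref{generation}), $H_{j-1}(\F_p)\subseteq S\cdot H_j(\F_p)$. Hence $h=sz$, where $s\in S$ and $z$ commutes with every $f_j$. This $s$ has the required property.
\end{proof}

\section{The classification}\label{sec:proof}

In this section we prove Theorem~\ref{main}. Let $\fq$ and $\fq'$ be minimal tame dg Lie algebras on disjoint index sets $B$ and $B'$. A \emph{common refinement} is a minimal dg Lie algebra $\fr$ on $B\sqcup B'$, tame for these two blocks, with multigraded isomorphisms $\fr|_B\cong\fq$ and $\fr|_{B'}\cong\fq'$.

\begin{theorem}\label{general}
If $\fq$ and $\fq'$ are isomorphic as dg Lie algebras, then they have a common refinement and $\W G(\fq)\simeq\W G(\fq')$. Conversely, if $p\geq7$ and $\W G(\fq)\simeq\W G(\fq')$, then $\fq\cong\fq'$.
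\end{theorem}

\begin{proof}
Identify $\fq'$ with $\fq=(\LL(V),\partial)$, and let $n$ be the top degree of $V$. Consider the graded automorphisms of $T(V)_{\leq n}$ which preserve the product, the differential and the direct summand $\LL(V)_{\leq n}$. They form an affine group scheme of finite type, whose $\Zp$-points are the automorphisms of $\fq$.

The two multigradings give homomorphisms from split tori to this group scheme. By Proposition~\ref{tori}, after changing the identification we may assume that they commute. Choose a basis of joint weight vectors in the quotient $V(\fq)$, and lift it to joint weight vectors in $\LL(V)$. These lifts generate freely. Each has a weight $(I,I')$ and a degree which satisfy the tameness inequalities for both blocks. This gives a common refinement $\fr$.

By Lemma~\ref{forget}, $G(\fr)|_B$ has model $\fq$ and $G(\fr)|_{B'}$ has model $\fq'$. So Proposition~\ref{realize}(b) gives
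\[\W G(\fq)\simeq\W G(\fr)\simeq\W G(\fq').\]

For the converse, Lemma~\ref{minimaliso} identifies $G(\fq)$ and $G(\fq')$ with a single simplicial group $G$. Both $\mu_B$ and $\mu_{B'}$ act on it. Let $W=NG^{ab}\otimes\F_p$. The group $\Aut G$ is profinite. The kernel of $\Aut G\to GL(W)$ is pro-$p$, because it acts trivially on the Frattini quotient of each $G_n$.

The $i^{th}$ factor of $\mu_B$ acts on $W$ by the dilations of the projection onto the generators whose types contain $i$. The same is true for $\mu_{B'}$. By Proposition~\ref{finite}, after conjugating the second action in $\Aut G$ we may assume that the two actions commute on $W$. Their images then generate an abelian group of order prime to $p$. Apply the Schur--Zassenhaus theorem to its preimage in $\Aut G$. The pro-$p$ kernel has a complement containing the image of $\mu_B$, and the image of $\mu_{B'}$ is conjugate into this complement. The complement is abelian. So after a further conjugation the two actions commute on $G$.

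The Frattini quotient of $G_n$ now has a basis of joint eigenvectors, with characters $(\chi_I,\chi_{I'})$ for non-empty subsets $I\subseteq B$ and $I'\subseteq B'$. By Lemma~\ref{eigen} it lifts to a basis of eigenelements of $G_n$. Thus $G$ is a $(B\sqcup B')$-group. Let $\fr$ be its minimal model. Since $NG^{ab}$ is minimal, we have $V(\fr)\cong NG^{ab}$, so $\fr$ is tame for both blocks. By Lemma~\ref{forget}, $\fr|_B$ is a minimal model of $G|_B$. Hence $\fr|_B\cong\fq$ by Lemma~\ref{models}(b). Similarly $\fr|_{B'}\cong\fq'$, and so $\fq\cong\fq'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By~(\ref{range}), $\fm(K)$ and $\fm(L)$ are tame. Theorems~\ref{zkmodel} and~\ref{general} show that (c) implies (a), and that (a) implies (c) for $p\geq7$.

Suppose (b) holds, with quasi-isomorphisms $R(K)\leftarrow A\to R(L)$. The algebra $\Q(A)$ is generated in positive degrees, so it has a minimal quotient $\fq$. The composite
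\[\fm(K)\longrightarrow\Q(R(K))\longrightarrow\Q(A)\longrightarrow\fq\]
is a quasi-isomorphism on generators. Both ends are minimal and generated in positive degrees, so it is an isomorphism. The same holds for $L$, which proves (c).

Finally suppose (c) holds, and let $\fr$ be a common refinement of $\fm(K)$ and $\fm(L)$. Let $C$ be the part of the Chevalley--Eilenberg coalgebra of $\fr$ in those multidegrees $(a,a')$ for which $a$ or $a'$ is squarefree. This is a cocommutative dg coalgebra, free of finite rank. No generator of $\fr$ is repeated in these multidegrees. So filtering by the number of generators and using the multilinear part of~(\ref{CE}), with Koszul signs, shows that the projection
\[C\longrightarrow\Zp\oplus V(\fr)[1]\]
is a quasi-isomorphism.

The quotient map $\Q(R(K))\to\fm(K)\cong\fr|_B$ is adjoint to a map of dg coalgebras $R(K)^*\to C$. Its composite with the projection is, in positive degrees, the suspension of the map on generators. So $R(K)^*\to C$ is a quasi-isomorphism, and likewise for $L$. The algebra $A=C^*$ has $A^0=\Zp$ and $A^1=0$, and this proves (b).
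\end{proof}

\section{Examples}

First consider wedge decompositions of the kind found in~\cite{GT1,GT2}. Let $\fq$ be minimal and finitely generated in positive degrees, with linear differential. We may choose its generators to be single cycles $v$ and pairs $v,w$ with $\partial w=p^kv$. Give each cycle or pair its own type, of cardinality $\deg v$, with these types disjoint. Then $\fq$ is tame. The attaching elements in $G(\fq)$ may be taken to be $1$ and $x^{p^k}$, so $\W G(\fq)$ is equivalent to a wedge of spheres and Moore spaces. By Theorems~\ref{zkmodel} and~\ref{general}, for $p\geq7$ and $p>\dim K$, the space $\Z_K$ is $p$-adically such a wedge exactly when $\fm(K)$ has generators on which its differential is linear.

The next case is a quadratic differential.

\begin{proof}[Proof of Corollary~\ref{rigid}]
By~(\ref{hochster}), the type of a generator of $\fm(K)$ is a non-face of $K$. The generators in any one bracket in its differential have pairwise disjoint types. So the differential has no terms of length three or more. It has no linear part, since the cohomology is torsion-free. Comparing terms of length two under $\Q(R(K))\to\fm(K)$ shows that the quadratic part is dual to the cup product. Thus $\fm(K)\cong\Q(H^*(\Z_K;\Zp))$, and similarly for $L$. A ring isomorphism therefore gives statement (c) of Theorem~\ref{main}. The other direction is clear.
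\end{proof}

Some restriction on the prime is to be expected. The Koszul algebra carries no evident record of the Steenrod reduced powers, and Iriye and Yano~\cite{IY} found a Golod complex whose moment-angle complex is not a suspension. We do not know whether the bound $p>\dim K$ is optimal, or whether (a) implies (c) for $p=3$ and $p=5$. It would also be interesting to know whether Theorem~\ref{main} holds with localization in place of completion.

\begin{thebibliography}{BBCG}
\bibitem[A]{A} D.J. Anick, Hopf algebras up to homotopy, \emph{J. Amer. Math. Soc.} \textbf{2} (1989), 417--453.
\bibitem[BBCG]{BBCG} A. Bahri, M. Bendersky, F.R. Cohen and S. Gitler, The polyhedral product functor: a method of decomposition for moment-angle complexes, arrangements and related spaces, \emph{Adv. Math.} \textbf{225} (2010), 1634--1668.
\bibitem[BG]{BG} P. Beben and J. Grbi\'c, Configuration spaces and polyhedral products, \emph{Adv. Math.} \textbf{314} (2017), 378--425.
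\bibitem[BD]{BD} R. Body and R. Douglas, Rational homotopy and unique factorization, \emph{Pacific J. Math.} \textbf{75} (1978), 331--338.
\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.
\bibitem[BP]{BP} V.M. Buchstaber and T.E. Panov, \emph{Toric topology}, Math. Surveys Monogr. \textbf{204}, Amer. Math. Soc., 2015.
\bibitem[CGP]{CGP} B. Conrad, O. Gabber and G. Prasad, \emph{Pseudo-reductive groups}, second edition, Cambridge Univ. Press, 2015.
\bibitem[C]{C} E.B. Curtis, Some relations between homotopy and homology, \emph{Ann. of Math.} \textbf{82} (1965), 386--413.
\bibitem[SGA]{SGA} M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes (SGA 3)}, Lecture Notes in Math. \textbf{151--153}, Springer, 1970.
\bibitem[Di]{Di} L.E. Dickson, \emph{Linear groups with an exposition of the Galois field theory}, Teubner, 1901.
\bibitem[Dw]{Dw} W.G. Dwyer, Tame homotopy theory, \emph{Topology} \textbf{18} (1979), 321--338.
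\bibitem[F]{F} M. Franz, Dga models for moment-angle complexes, arXiv:2006.01571.
\bibitem[GT1]{GT1} J. Grbi\'c and S. Theriault, The homotopy type of the complement of a coordinate subspace arrangement, \emph{Topology} \textbf{46} (2007), 357--396.
\bibitem[GT2]{GT2} J. Grbi\'c and S. Theriault, The homotopy type of the polyhedral product for shifted complexes, \emph{Adv. Math.} \textbf{245} (2013), 690--715.
\bibitem[I]{I} L. Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture Notes in Math. \textbf{239}, Springer, 1971.
\bibitem[IK1]{IK1} K. Iriye and D. Kishimoto, Decompositions of polyhedral products for shifted complexes, \emph{Adv. Math.} \textbf{245} (2013), 716--736.
\bibitem[IK2]{IK2} K. Iriye and D. Kishimoto, Fat-wedge filtration and decomposition of polyhedral products, \emph{Kyoto J. Math.} \textbf{59} (2019), 1--51.
\bibitem[IY]{IY} K. Iriye and T. Yano, A Golod complex with non-suspension moment-angle complex, \emph{Topology Appl.} \textbf{225} (2017), 145--163.
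\bibitem[L]{L} M. Lazard, Sur les groupes nilpotents et les anneaux de Lie, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{71} (1954), 101--190.
\bibitem[M]{M} F. Morel, Ensembles simpliciaux profinis et interpr\'etation g\'eom\'etrique du foncteur $T$, \emph{Bull. Soc. Math. France} \textbf{124} (1996), 347--373.
\bibitem[Q1]{Q1} D. Quillen, Rational homotopy theory, \emph{Ann. of Math.} \textbf{90} (1969), 205--295.
\bibitem[Q2]{Q2} D. Quillen, An application of simplicial profinite groups, \emph{Comment. Math. Helv.} \textbf{44} (1969), 45--60.
\bibitem[S]{S} D. Sullivan, Genetics of homotopy theory and the Adams conjecture, \emph{Ann. of Math.} \textbf{100} (1974), 1--79.
\bibitem[W]{Wi} C. Wilkerson, Applications of minimal simplicial groups, \emph{Topology} \textbf{15} (1976), 111--130.
\end{thebibliography}

\end{document}
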